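# A short proof that Eternal Vertex Cover is FPT in the cluster vertex deletion number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misra, Ordyniak, Paesani and Rychlicki proved that Eternal Vertex Cover is fixed-parameter tractable in the cluster vertex deletion number. We give a short, self-contained proof. One lemma shows how to delete one of many interchangeable parts of a graph. Applying it first to twin vertices and then to identical cliques leaves a graph of bounded size.

## 1. Introduction

In the eternal vertex cover game, guards occupy distinct vertices of a graph $G$. In each round an attacker picks an edge with an unguarded end. Every guard may then move to a neighbouring vertex, and one guard must cross the attacked edge. The least number of guards that can do this forever is $\operatorname{evc}(G)$.

A set $D\subseteq V(G)$ is a *cluster deletion set* if every component of $G-D$ is a clique. The least size of such a set is $\operatorname{cvd}(G)$.

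**Known results.** The game is due to Klostermeyer and Mynhardt [3]. Fomin, Gaspers, Golovach, Kratsch and Saurabh [2] showed that computing $\operatorname{evc}$ is NP-hard, is 2-approximable by a maximum matching strategy, and is fixed-parameter tractable (FPT) in the number of guards. Misra, Ordyniak, Paesani and Rychlicki [4] proved that it is FPT in the smaller parameter $\operatorname{cvd}$. We reprove their theorem in the following explicit form.

**Theorem 1.** *Given an $n$-vertex graph $G$ and a cluster deletion set of size $k$, one can find in polynomial time an induced subgraph $G'$ and an integer $c$ with*
$$\operatorname{evc}(G)=\operatorname{evc}(G')+c,\qquad |V(G')|\le k+4^k(8k+20)^{2^k+3}.$$
*Consequently, $\operatorname{evc}(G)$ can be computed from $G$ alone in time $f(\operatorname{cvd}(G))+n^{O(1)}$ for a computable function $f$.*

The only earlier proof I know is that of [4]. It first removes twin vertices, using an analysis of shortest systems of guard paths. It then invokes a second theorem, about deletion to small "self-sufficient" components. That theorem rests on three further arguments:

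- a lower bound from an auxiliary problem, Bootstrapped EVC;
- an upper bound using Hall sets, reversible move sequences and a six-part invariant;
- a simulation using projections and extensions of vectors that count component states.

**What is new.** We keep the two reductions of [4], removing twins and removing identical components. We also keep their observation that in any round most components are minimally guarded and free to rearrange. The simplification is in the proof that the reductions are correct.

- Both reductions follow from one lemma (Lemma 3). It deletes a single part, which need only share its state with many other parts. This replaces both the separate twin argument and the counting vectors.
- The one global estimate needed comes from a two-case strategy (Lemma 2), adapted from the matching strategy of [2]. This replaces the auxiliary problem, the Hall sets and the reversible sequences.

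The whole proof is in Sections 2–4 and uses no outside result. Lemma 2 also narrows the gap between the upper and lower bounds in [4] from $3k+1$ to $2k$. The appendix, which is not needed for Theorem 1, derives the theorem of [4] on self-sufficient components from Lemma 3 as well.

## 2. The game and a matching strategy

A *position* is a set $T\subseteq V(G)$ of guarded vertices. An unguarded vertex is a *hole*, and a vertex set without holes is *full*.

A *move* from $T$ is an injection $\varphi:T\to V(G)$ that sends each vertex to itself or to a neighbour. It *leads to* $\varphi(T)$. An *attack* on $T$ is an edge $uv$ with $v\notin T$. A move *answers* this attack if $u\in T$ and $\varphi(u)=v$.

A family of positions is *safe* if every attack on a member has an answer leading to a member. A position is *winning* if it lies in a safe family. Thus $\operatorname{evc}(G)$ is the least size of a winning position. Winning positions of that size are *optimal*.

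Three facts are immediate. Winning positions are vertex covers. Automorphisms preserve optimal positions. Every attack on an optimal position has an answer leading to an optimal position.

When a cluster deletion set $D$ is fixed, "clique" means a component of $G-D$.

**Lemma 2.** *Let $D$ be a cluster deletion set of size $k$, and let $L=\sum_C(|C|-1)$, summed over the cliques. Then*
$$L\le \operatorname{evc}(G)\le L+2k.$$
*In an optimal position, all but at most $2k$ cliques have exactly one hole.*

*Proof.* A vertex cover leaves at most one hole in each clique. This gives the lower bound, and it shows that the last assertion follows from the upper bound.

Form a bipartite graph between $D$ and the cliques, joining $d$ to $C$ when $d$ has a neighbour in $C$. For each maximum matching $M$ of this graph, take all positions in which $D$ and the matched cliques are full and every other clique has exactly one hole. These positions have size $L+k+|M|\le L+2k$. We show that together they form a safe family.

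In an attack $uv$, the hole $v$ lies in an unmatched clique $C$. If $u\in C$, move the guard from $u$ to $v$. If $u\in D$, then $u$ is matched to some clique $C'$, since otherwise $M+uC$ would be a larger matching. Move the guard from $u$ to $v$, and refill $u$ from a neighbour in $C'$. The new position belongs to the maximum matching $M-uC'+uC$. ∎

## 3. Deleting one of many interchangeable blocks

Let $B_1,\dots,B_m$ be disjoint vertex sets of $G$, each identified with one fixed set $B$. They are *interchangeable blocks* if swapping any two of them, while fixing all other vertices, is an automorphism of $G$. Blocks may be adjacent to each other. The *state* of a block in a position is its set of guarded vertices, viewed as a subset of $B$.

**Lemma 3.** *Let $B_1,\dots,B_m$ be interchangeable blocks of $G$, and let $H=G-B_m$. Let $S$ be a nonempty set of states, called rest states, all of size $\mu$, such that one move inside a block can turn any rest state into any other. Suppose that for some integer $r\ge0$ the following hold in both $G$ and $H$.*

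*(a) In every optimal position, all but at most $r$ blocks are in a rest state.*

*(b) Every attack on an optimal position has an answer, leading to an optimal position, in which guards enter or leave at most $r$ blocks.*

*If $m\ge(4r+4)|S|$, then $\operatorname{evc}(G)=\operatorname{evc}(H)+\mu$.*

*Proof.* Put $q=3r+2$. Given an attack and an answer as in (b), call a block *idle* if

- it contains neither end of the attacked edge,
- no guard enters or leaves it, and
- it is in a rest state both before and after the move.

At most $2+r+2r=q$ blocks are not idle. An idle block can be redirected to any rest state without changing the rest of the answer.

Call a rest state *popular* in a position if more than $q$ blocks are in that state. Every optimal position of $G$ or $H$ has a popular state, because at least $m-1-r>q|S|$ of its blocks are in rest states. Call a position of $G$ *padded* if the state of $B_m$ is popular.

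**Proof that $\operatorname{evc}(G)\le\operatorname{evc}(H)+\mu$.** Let $\mathcal F$ consist of the padded positions $T$ for which $T\setminus B_m$ is optimal in $H$, together with their images under permutations of the blocks. Any optimal position of $H$ extends to a member of $\mathcal F$ by giving $B_m$ a popular state. All members have size $\operatorname{evc}(H)+\mu$, so it suffices to show that $\mathcal F$ is safe.

By symmetry, consider an attack on a padded $T$ with $T\setminus B_m$ optimal in $H$. At least three blocks have the state of $B_m$, so one of them avoids the attacked edge. Swapping it with $B_m$ preserves $T$. We may therefore assume that the attacked edge lies in $H$.

Answer the attack in $H$, reaching an optimal position $R$ of $H$. At the same time, move the guards of $B_m$ to a state that is popular in $R$. The result lies in $\mathcal F$.

**Proof that $\operatorname{evc}(H)\le\operatorname{evc}(G)-\mu$.** Let
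$$\mathcal F'=\{T\setminus B_m:\ T\text{ is a padded optimal position of }G\}.$$
This family is nonempty, since a swap makes any optimal position padded. Its members have size $\operatorname{evc}(G)-\mu$. We show that it is safe in $H$.

An attack on $T\setminus B_m$ in $H$ is also an attack on $T$ in $G$. Take an answer as in (b). More than $q$ blocks start in the state of $B_m$, so one of them is idle. Swapping it with $B_m$ fixes both $T$ and the attacked edge. Applying this swap to the answer, we may assume that $B_m$ is idle.

Let $R$ be the optimal position reached. It has a popular state, and some idle block $B_j$ ends in that state. Redirect the idle blocks $B_j$ and $B_m$ so that they trade final states (do nothing if $j=m$). The new result $R'$ is the image of $R$ under a swap, so it is optimal, and it is padded.

No guard enters or leaves $B_m$. Hence this answer restricts to an answer in $H$, which leads to $R'\setminus B_m\in\mathcal F'$. ∎

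## 4. Proof of Theorem 1

Let $D$ be a cluster deletion set of size $k$. Put $r=2k+4$ and $t=4r+4=8k+20$. The *colour* of a vertex outside $D$ is its set of neighbours in $D$. The *type* of a clique is the multiset of the colours of its vertices.

We use two rules. Both leave $D$ a cluster deletion set, so the checks of (a) and (b) below apply equally before and after a deletion.

**Rule 1.** *If a clique $C$ has at least $t$ vertices of one colour, delete one of them. This lowers $\operatorname{evc}$ by exactly $1$.*

Apply Lemma 3 with these vertices as one-vertex blocks and "guarded" as the only rest state. Condition (a) holds because $C$ has at most one hole.

For (b), let $\varphi$ answer an attack $uv$ on an optimal position $T$ and lead to an optimal position. Put
$$A=\{x\in T\cap C:\ x\ne u,\ \varphi(x)\in C\}.$$
The clique $C$ has at most one hole, and at most $k$ guards move from $C$ to $D$. Therefore
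$$|C\setminus\varphi(A)|=|C\setminus A|\le k+2.$$
Since $C$ is a clique, we may replace $\varphi|_A$ by any bijection $A\to\varphi(A)$. The move still answers the attack and leads to the same position. Choose a bijection that fixes $A\cap\varphi(A)$ pointwise. Then guards enter or leave at most $2k+4$ vertices of $C$, which proves (b).

**Rule 2.** *If at least $ts$ cliques of size $s$ have the same type, delete one of them. This lowers $\operatorname{evc}$ by exactly $s-1$.*

Apply Lemma 3 with these cliques as blocks, identified by colour-preserving bijections. The rest states are the $s$ states with exactly one hole. Moving one guard turns any of them into any other. Condition (a) follows from Lemma 2. For (b), a guard that enters or leaves a clique must come from $D$ or go to $D$, and a move has at most $2k$ such guards.

**The reduced graph.** Apply the rules until neither applies. Let $G'$ be the result and $c$ the total decrease in $\operatorname{evc}$. This takes polynomial time: there are at most $n$ steps, and each only groups vertices by colour and cliques by type.

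In $G'$, every clique has fewer than $t$ vertices of each of the $2^k$ colours. So each clique has fewer than $t2^k$ vertices, there are at most $t^{2^k}$ types, and each type has fewer than $t^2 2^k$ cliques. Hence $|V(G')|\le k+4^k t^{2^k+3}$.

**The algorithm.** If only $G$ is given, find $D$ by the standard greedy method. Start with $D=\emptyset$, and while $G-D$ has an induced three-vertex path, add its vertices to $D$. The result is a cluster deletion set. The chosen paths are disjoint and every cluster deletion set meets each of them, so $|D|\le3\operatorname{cvd}(G)$.

Reduce $G$ to $G'$ and solve $G'$ by exhaustive elimination, as in [2]. Start with all positions, and repeatedly discard a position on which some attack has no answer leading to a remaining position. No winning position is ever discarded, and the final family is safe. So exactly the winning positions remain, and their least size is $\operatorname{evc}(G')$. The time for this step is bounded by a computable function of $|V(G')|$. Output $\operatorname{evc}(G')+c$. ∎

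**Remark.** A cluster deletion set of size at most $2\operatorname{cvd}(G)$ can be found in polynomial time [1]. Lemma 2 then gives $\operatorname{evc}(G)$ within additive error $4\operatorname{cvd}(G)$ in polynomial time. The error in [4] is $6\operatorname{cvd}(G)+1$.

## Appendix. Self-sufficient components

Let $|D|=k$, and suppose that every component of $G-D$ has at most $p$ vertices. Following the introduction of [4], call a state of a component $C$ *extendable* if it equals $T\cap C$ for some winning position $T$ of $G$. Call $C$ *self-sufficient* if one move inside $C$ can turn any minimum-size extendable state into any other.

**Theorem 4** ([4]). *Given $G$ and $D$ such that all components of $G-D$ are self-sufficient, computing $\operatorname{evc}(G)$ is FPT in $k+p$.*

We apply Lemma 3 again, so the task is to replace Lemma 2. We borrow two ideas from [4]: a game on a single component, and undoing one old move per round.

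Two components $C,C'$ have the same *type* if some isomorphism $G[D\cup C]\to G[D\cup C']$ fixes $D$ pointwise. There are at most $\tau=2^{p^2+pk}$ types. Components of one type are interchangeable blocks.

The *local game* on $C$ lets $D$ supply guards for free. Its positions are the states $s\subseteq C$, and its attacks are the edges $uv$ of $G$ with $v\in C\setminus s$. A *local move* is a move $\varphi:s\cup X\to C$ for some $X\subseteq D$. It leads to its image, and it answers $uv$ if $\varphi(u)=v$.

Call a state *viable* if it lies in a safe family of the local game. The full state is viable. Let $\mu(C)$ be the least size of a viable state. Viability and $\mu(C)$ depend only on the type of $C$, and can be computed by exhaustive elimination.

**Lemma 5.** *Every extendable state is viable.*

*Proof.* We show that the states $s\supseteq T\cap C$, with $T$ winning in $G$, form a safe family in the local game. An attack $uv$ on $s$ is an attack on $T$. Let $\varphi$ answer it in $G$, leading to a winning position $R$.

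The arcs $x\to\varphi(x)$ with $x\neq\varphi(x)$ form disjoint directed paths and cycles. Each $z\in(R\cap C)\setminus s$ lies in $R\setminus T$, so it ends one of these paths. Keep that path from its last vertex in $D$ onwards, or keep all of it if it avoids $D$. A kept path lies in $C$ except possibly for its first vertex, and all its vertices other than $z$ lie in $s\cup D$.

Advancing the guards along the kept paths is therefore a local move. It fills $(R\cap C)\setminus s$, and it answers $uv$ (take $z=v$). The only vertices of $C$ that it vacates are first vertices of whole paths, and these are not in $R$. So the new state contains $R\cap C$. ∎

Put $N=p2^p$. Designate $N$ components of each type as *reservoirs*, or all of them if there are fewer than $N$. Call the other components *workers*.

**Lemma 6.** *Choose a minimum-size viable state for each type. The position in which $D$ and all reservoirs are full, and each worker is in the state chosen for its type, is winning.*

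*Proof.* We keep $D$ full, and answer an attack $uv$ using only $D$ and the components of the same type as the one containing $v$. So we may treat each type separately. A type without workers is full and is never attacked. Consider a type with workers, and let $s$ be its chosen state.

The *depth* of a viable state is the least number of local moves that produce it from $s$ through viable states. A finite depth is less than $2^p$. We maintain the following invariant:

> $D$ is full, each reservoir has at most one hole, and the workers are in viable states whose depths sum to less than $2^p$.

The *surplus* of a worker is its number of guards minus $|s|$, which is nonnegative. Guards are conserved, so the number of reservoirs with a hole equals the total surplus. This is at most $p(2^p-1)$, so at least $p$ reservoirs are full. Note also that all components of the type have the same neighbours in $D$.

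If $v$ is in a reservoir, move the guard from $u$ to $v$. If $u\in D$, also refill $u$ from a full reservoir.

If $v$ is in a worker $C$, answer with a local move to a viable state. This draws guards from a set $X\subseteq D$ with $|X|\le p$, and raises the depth of $C$ by at most one. There are two cases.

- If another worker $C'$ has positive depth, simultaneously reverse the last move of a shortest sequence producing its state. This lowers its depth by one and sends one guard to each vertex of a set $Y\subseteq D$. The new state of $C'$ is viable, so $|Y|$ is at most the old surplus of $C'$.
- Otherwise put $Y=\emptyset$. Only $C$ can now have positive depth, and that depth is finite.

In both cases the depths still sum to less than $2^p$.

It remains to balance $D$ within the same move. Each vertex of $X\cap Y$ loses one guard and gains one. Refill the vertices of $X\setminus Y$ from distinct full reservoirs. Assign distinct reservoirs with a hole to the vertices $d\in Y\setminus X$, and advance the guards along a path from $d$ through its reservoir to the hole. The counts above provide enough reservoirs of both kinds, and the invariant is restored. ∎

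*Proof of Theorem 4.* By Lemma 5, a winning position puts every component $C$ in a viable state, so it has at least $\mu(C)$ guards there. By Lemma 6,
$$\operatorname{evc}(G)\le\sum_C\mu(C)+k+\tau Np.$$
Take the components of one type as blocks, their minimum-size viable states as rest states, and $r=2k+\tau Np$. The two bounds give condition (a) of Lemma 3, and (b) holds as in Rule 2. The same argument applies after deleting any components.

Suppose a type has more than $N$ components in the input graph. Then any one of them can be made a worker, so Lemmas 5 and 6 show that its minimum-size viable states are exactly its minimum-size extendable states. By self-sufficiency, any two rest states are one internal move apart. This last property depends only on the type, so it survives deletions.

While some type has at least $(4r+4)2^p$ components, delete one of them, say $C$. This threshold exceeds $N$, so Lemma 3 applies and $\operatorname{evc}$ drops by exactly $\mu(C)$. The types and the values $\mu(C)$ can be computed in FPT time. The remaining graph has size bounded in terms of $k$ and $p$, and we solve it by exhaustive elimination. ∎

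## References

[1] M. Aprile, M. Drescher, S. Fiorini and T. Huynh. A tight approximation algorithm for the cluster vertex deletion problem. *Mathematical Programming* 197 (2023). arXiv:2007.08057.

[2] F. V. Fomin, S. Gaspers, P. A. Golovach, D. Kratsch and S. Saurabh. Parameterized algorithm for eternal vertex cover. *Information Processing Letters* 110(16) (2010), 702–706.

[3] W. F. Klostermeyer and C. M. Mynhardt. Edge protection in graphs. *Australasian Journal of Combinatorics* 45 (2009), 235–250.

[4] N. Misra, S. Ordyniak, G. Paesani and M. Rychlicki. Structural parameterizations for Eternal Vertex Cover. arXiv:2609.17891 (2026).
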